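\documentclass[12pt]{amsart}
\usepackage{amssymb,times,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Fundamental groups and failure of splitting in Contact Pair Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact pair; symplectic pair; minimal foliation; fundamental group; de Rham splitting.}

\begin{abstract}
Contact pairs, contact-symplectic pairs and symplectic pairs are local products. We prove that on a closed manifold this local splitting need not become global on the universal cover, even when the manifold is simply connected. For all $h,k\geq 1$, every finitely presented group is the fundamental group of a closed manifold with a contact pair of type $(h,k)$ in which each characteristic foliation has a compact leaf that is not $\pi_1$-injective. The same holds for symplectic pairs of every type in dimension at least six. In particular, infinitely many closed simply connected $6$-manifolds carry contact pairs, whereas $S^3\times S^3$ is the only such product. As a consequence there is no de Rham theorem for the orthogonal minimal foliations of a metric contact pair, even, in dimension at least eight, when both Reeb vector fields are Killing.
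\end{abstract}

\maketitle

\section{Introduction}

By the theorem of de Rham, a closed Riemannian manifold with two complementary, orthogonal, totally geodesic foliations is covered by a product whose factors give the foliations. Blumenthal and Hebda \cite{BlH} showed that the product persists, although it need not be Riemannian, when only one of the two foliations is totally geodesic. The analogous statement for two complementary holomorphic foliations of a compact K\"ahler manifold was conjectured by Beauville \cite{Be}, and a proof is given in the preprint \cite{OA}. In all these situations the leaves are $\pi_1$-injective, and a simply connected manifold is the product of two leaves.

The same question is basic for contact pairs, which were introduced in \cite{BLY} as a generalization of the Calabi--Eckmann manifolds and were developed by Bande and Hadjar \cite{BH}. A \emph{contact pair} of type $(h,k)$ consists of two $1$-forms $\alpha_1,\alpha_2$ for which
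$$
\alpha_1\wedge(d\alpha_1)^h\wedge\alpha_2\wedge(d\alpha_2)^k \ \text{ is a volume form},\qquad (d\alpha_1)^{h+1}=0,\quad (d\alpha_2)^{k+1}=0 .
$$
Locally it is a product of two contact manifolds. There is always an associated metric making the two characteristic foliations orthogonal \cite{BH2}, and their leaves are then minimal \cite{BH4}. These leaves are the model for the minimal invariant submanifolds studied in \cite{BH5}.

Closed examples were obtained from nilmanifolds and torus bundles in \cite{BH}. Bande and Kotschick \cite{BK} obtained many more from flat bundles, Gompf sums, lattices and Boothby--Wang fibrations, using the parallel notions of symplectic pair and of contact-symplectic pair \cite{Ba}. In the direction of rigidity, Bande and Ghiggini \cite{BG} proved that a closed $4$-manifold with a symplectic pair, containing an embedded symplectic sphere of nonnegative square, is a flat sphere bundle. To our knowledge, products were the only closed simply connected examples known for any of the three structures.

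We treat the three structures together. By a \emph{pair of dimensions $(p,q)$} we mean two forms locally modelled on a product of manifolds of dimensions $p$ and $q$, each carrying a contact form or a symplectic form according to its parity. Our main result is the following.

\bigskip
{\bf Theorem \ref{th:main}.}
{\it Let $p\geq 2$, $q\geq 3$, and let $G$ be a finitely presented group. There are closed connected manifolds $M$, with $\pi_1(M)\cong G$ and with $b_2(M)$ arbitrarily large, carrying a pair of dimensions $(p,q)$ with the following property. Each characteristic foliation has a compact leaf whose fundamental group is infinite and has trivial image in $\pi_1(M)$. In particular the lifted foliations do not define a product structure on the universal cover of $M$.}

\bigskip
{\bf Corollary \ref{cor:low}.}
{\it There are infinitely many homotopy types of closed simply connected manifolds, none of them that of a product of closed manifolds of positive dimensions, in each of the following classes: $6$-manifolds with a contact pair, $6$-manifolds with a symplectic pair, $5$-manifolds with a contact-symplectic pair.}

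\bigskip
{\bf Theorem \ref{th:metric}.}
{\it For all $h,k\geq 1$ there is a closed simply connected metric contact pair manifold of type $(h,k)$ whose characteristic foliations are orthogonal and minimal, but do not define a product structure. If $h+k\geq 3$, both Reeb vector fields can be taken to be Killing.}

\bigskip
For contact pairs the range $h,k\geq1$ is optimal, because a pair of type $(h,0)$ contains a nowhere vanishing closed $1$-form. Theorem \ref{th:main} also gives, in the lowest possible dimension, the analogue for contact pairs of the realization theorems of Gompf \cite{Go} and of A'Campo and Kotschick \cite{AK}. In type $(1,1)$ a product pair realizes only a product of two $3$-manifold groups.

The difficulty is that a surgery on a leaf of one foliation has to be carried along whole leaves of the other one. In a product, or in a flat bundle, it therefore affects every leaf of the first foliation. We get around this by shearing a product pair until a compact leaf of one foliation becomes \emph{disjoint} from a compact leaf of the other. A loop can then be killed near one of these leaves while the other leaf is left intact. The shear was suggested by the parallel closed null curves of the Clifton--Pohl torus. The resulting blocks are joined by sums along leaves, as in \cite{BK}. When $q$ is odd we also use a cyclic pattern of monodromies modelled on Higman's group \cite{Hi} and on the surgeries in \cite{FPS}.

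Throughout, manifolds, maps and forms are of class $C^\infty$, contact structures are cooriented, and $S^1=\R/\Z$.

\section{Preliminaries}\label{s:prelim}

A \emph{Darboux manifold} is a manifold $L$ with a form $\eta_L$ which is a contact form if $\dim L$ is odd and a symplectic form if $\dim L$ is even. A point counts as symplectic. Isomorphisms and embeddings are required to preserve the forms. For a $1$-form $\gamma$ we put
$$
\eta\oplus\gamma=\eta+\gamma \ \text{ if } \deg\eta=1,\qquad \eta\oplus\gamma=\eta+d\gamma \ \text{ if } \deg\eta=2 .
$$

\begin{definition}
A \emph{pair of dimensions $(p,q)$} on $M$ consists of two forms $(\eta_1,\eta_2)$ which are locally isomorphic to the two pulled back forms on a product of Darboux manifolds of dimensions $p$ and $q$. The characteristic foliation $\FF_1$ of $\eta_1$ is tangent to the second factor, and the characteristic foliation $\FF_2$ of $\eta_2$ to the first one.
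\end{definition}

A pair of dimensions $(2h+1,2k+1)$ is a contact pair of type $(h,k)$. The other parities give contact-symplectic and symplectic pairs.

We say that a connected subset is \emph{killed} in $M$ if all its loops are null-homotopic in $M$. By van Kampen's theorem, the union of two killed pieces with connected intersection is killed. A fibre bundle with connected base and fibre is killed as soon as a fibre and a section are.

\subsection{Twisting}
Suppose that an open subset of $M$ is, as a pair, a product $O_1\times O_2$. Let $f$ be a compactly supported automorphism of $O_1$, and let $C\subset O_2$ be a closed cooriented hypersurface. Cutting along $O_1\times C$ and regluing by $f\times \mathrm{id}$ produces a new manifold with a pair. We call this \emph{twisting by $f$ along $C$}. Nothing changes away from the \emph{locus} $\operatorname{supp}f\times C$. The roles of the two factors may be exchanged, and twistings of either kind can be performed simultaneously if their loci are disjoint.

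Let $F$ be a compact oriented surface with a $1$-form $\beta$ such that $d\beta>0$, and let $L$ be a closed connected Darboux manifold. Then $F\times L$ is a Darboux manifold for the form $\eta_L\oplus\beta$.

\begin{lemma}\label{l:dehn}
For every simple closed curve $c\subset\Int F$ there is an automorphism $\tau_c$ of $F\times L$, supported in an arbitrarily small neighbourhood of $c\times L$, which is isotopic with support in that neighbourhood to the product of a Dehn twist with $\mathrm{id}_L$.
\end{lemma}

\begin{proof}
Choose coordinates $(\theta,r)\in S^1\times(-\delta,\delta)$ near $c$ with $d\beta=dr\wedge d\theta$. Then $\beta=(r+a)d\theta+dg$ for a constant $a$ and a function $g$. Choose a function $\rho(r)$, not necessarily monotone, equal to $0$ near $-\delta$ and to $1$ near $\delta$, with $\int(r+a)\rho'(r)\,dr=0$. The Dehn twist $f(\theta,r)=(\theta+\rho(r),r)$ satisfies
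$$
f^*\beta-\beta=(r+a)\rho'(r)\,dr+d(g\circ f-g)=d\kappa ,
$$
where $\kappa$ has compact support in the annulus. If $L$ is symplectic take $\tau_c=f\times\mathrm{id}$. If $L$ is contact, with Reeb flow $R_t$, take $\tau_c(w,z)=(f(w),R_{-\kappa(w)}z)$.
\end{proof}

A \emph{handle} of $F$ is a compact subsurface $T$ of genus one with one boundary circle. We choose simple closed curves $c,c'\subset \Int T$ crossing once, and put $\sigma_T=\tau_c\tau_{c'}$.

\begin{lemma}\label{l:handle}
Consider a continuous map to $M$ from the mapping torus of $\sigma_T$ on $T\times L$. If the loop traced by a point of $\partial T\times L$ becomes null-homotopic, then so does every loop of $T\times\{z\}$.
\end{lemma}

\begin{proof}
For suitable free generators $a,b$ of $\pi_1(T)$, based on the boundary, $\tau_c$ fixes $a$ and sends $b$ to $ba^{\pm1}$, while $\tau_{c'}$ fixes $b$ and sends $a$ to $ab^{\pm1}$. By hypothesis, $\gamma$ and $\sigma_T(\gamma)$ have the same image in $\pi_1(M)$ for every $\gamma$. Taking $\gamma=b$ gives $a=1$. Taking $\gamma=a$ then gives $b=1$.
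\end{proof}

\subsection{The model surface and the caps}
On the torus $T^2$ with coordinates $(x,u)$, let $\Delta$ be the open disc of radius $1/10$ centred at $(0,1/2)$. Put
$$
P=T^2\setminus\Delta,\qquad A=\{|u|\leq 1/10\},\qquad c=\{u=1/4\},\qquad c'=\{x=1/4\}.
$$
Let $D\subset A$ be the closed disc of radius $1/40$ centred at the origin. Let $P_0\subset P\setminus D$ be a thin regular neighbourhood of $c\cup c'$. It is a handle, and it carries $\pi_1(P)$.

We fix a primitive $\beta$ of $du\wedge dx$ on a neighbourhood of $P$ with $\beta=u\,dx$ on $A$. It is obtained from any primitive by adding a multiple of $dx$ and an exact form.

A \emph{cap} for $L$ is a compact connected Darboux manifold $U$, with a boundary collar isomorphic to that of $D\times L$, such that $\pi_1(\partial U)\to\pi_1(U)$ is onto and the copies of $L$ in $\partial U=\partial D\times L$ are killed in $U$.

\begin{lemma}\label{l:cap}
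Every closed connected contact manifold has a cap. So does $\Sigma\times\CP^r$, where $\Sigma$ is a closed surface with an area form.
\end{lemma}

\begin{proof}
Let $L=S^1$ with the form $da$. After replacing $a$ by $a+ux/2$, the form on $D\times L$ reads $da+\frac12 \varrho^2d\theta$ in suitably oriented polar coordinates $(\varrho,\theta)$. Let $U$ be the solid torus on whose meridian discs $(\varrho,a)$ are polar coordinates. Give it the form $f(\varrho)da+g(\varrho)d\theta$, where the curve $(f,g)$ equals $(\varrho^2,-1)$ near $\varrho=0$, equals $(1,\varrho^2/2)$ near the boundary, and satisfies $fg'-f'g>0$ for $\varrho>0$. This is a cap.

If $L$ is contact of dimension at least three, then $D\times L$ has dimension at least five. Generators of its fundamental group can be represented by disjoint embedded isotropic circles in the interior. Contact surgery on these circles (\cite{We}, \cite[Chapter 6]{Ge}) gives a simply connected $U$, without changing the form near the boundary.

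Finally let $\Sigma$ have genus $n$. Let $R$ be the blow-up of $\CP^1\times\CP^1$ at the base points of a generic pencil of curves of bidegree $(2,n+1)$. Scale a K\"ahler form on $R$ so that a smooth fibre, which has genus $n$, has the area of $\Sigma$. The symplectic sum \cite{Go} of $D\times\Sigma$ and $R$, along $\{0\}\times\Sigma$ and this fibre, is diffeomorphic to the complement of a tubular neighbourhood of the fibre. It is simply connected, because $R$ is simply connected and an exceptional sphere meets the fibre once. Its product with $\CP^r$ is a cap.
\end{proof}

We also need a description of finitely presented groups which is familiar from the theory of Lefschetz fibrations \cite{ABKP}.

\begin{lemma}\label{l:group}
Every finitely presented group is the quotient of the fundamental group of a closed oriented surface by the normal closure of a nonempty finite family of nonseparating simple closed curves.
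\end{lemma}

\begin{proof}
Suppose that there are $r\geq1$ generators. Killing $r$ meridians on a surface of genus $r$ gives the free group of rank $r$. Represent the relators by generic immersed curves. At each self-crossing attach a small tube to the surface, and let one branch run over it. Do the same at one ordinary point of each curve. The relator curves are now simple and nonseparating. It remains to add to the family two curves crossing once on each new handle.
\end{proof}

\section{Pairs with disjoint compact leaves}\label{s:shear}

From now on $p\geq2$ is fixed. We first define closed Darboux manifolds $L_1$ and $X$, of dimensions $p-2$ and $p$.

If $p$ is even, let $L_1=\CP^{p/2-1}$ and $X=T^2\times L_1$.

If $p$ is odd, let $L_1=S^{p-2}$ with its standard contact form, normalized so that the Reeb flow has period $1$. Take the circle bundle over $T^2$ with a connection of curvature $du\wedge dx$. Since $H^1(T^2)\to H^1(P)$ is onto, we may assume that the connection form is $da+\beta$ in a trivialization over $P$. Let $X$ be the associated bundle with fibre $L_1$. With the induced contact form, it is a Boothby--Wang bundle over $T^2\times\CP^{(p-3)/2}$.

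In both cases $X$ contains the Darboux manifold $P\times L_1$, and the coordinate $x$ is defined on all of $X$. Moreover
\begin{equation}\label{eq:gen}
\pi_1(P_0\times\{z_1\})\longrightarrow\pi_1(X)\ \text{ is onto, for } z_1\in L_1 .
\end{equation}
For $p\neq3$ this holds because $L_1$ is simply connected. For $p=3$ the Euler number is $\pm1$, so the fibre is the commutator of two generators.

\begin{definition}\label{d:adm}
Let $Y$ and $L_2$ be closed connected Darboux manifolds, and consider an embedding $P\times L_2\subset Y$ of codimension zero. We write $(y,v)$ for the coordinates on this copy of $P$. The embedding is \emph{admissible} if $y$ extends to a map $Y\to S^1$ for which:
\begin{enumerate}
\item[(a)] there is a closed cooriented hypersurface $C$, disjoint from $P\times L_2$, near which $y=0$;
\item[(b)] there is a loop $\ell$ in $\{y=0\}\setminus(A\times L_2)$, based at a point $o=(0,1/4,z_2)$ of $P\times L_2$, which meets $C$ exactly once, transversely.
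\end{enumerate}
\end{definition}

Given such an embedding, consider the circle valued functions $s=x-y$ and $t=y-x-1/2$ on $X\times Y$. Let $\chi$ be a function on $T^2$, equal to $1$ near $D$ and supported in the open disc of radius $1/10$ centred at the origin. Put
$$
H_1=-u\,\chi(s,u)\ \text{ on } (A\times L_1)\times Y,\qquad H_2=-v\,\chi(t,v)\ \text{ on } X\times(A\times L_2),
$$
and extend both functions by zero. Define
\begin{equation}\label{eq:shear}
\eta_1=\eta_X\oplus H_1\,dy,\qquad \eta_2=\eta_Y\oplus H_2\,dx ,
\end{equation}
and consider the tubes
$$
W_1=\{(s,u)\in D\}\subset (A\times L_1)\times Y,\qquad W_2=\{(t,v)\in D\}\subset X\times(A\times L_2).
$$

\begin{proposition}\label{p:shear}
The forms \eqref{eq:shear} are a pair on $X\times Y$. The tubes $W_1$ and $W_2$ are disjoint, and there are isomorphisms of pairs, extending to neighbourhoods,
$$
W_1\cong(D\times L_1)\times Y,\qquad W_2\cong X\times(D\times L_2).
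$$
\end{proposition}

\begin{proof}
The supports of $H_1$ and $H_2$ lie in $\{|s|<1/10\}$ and $\{|s-1/2|<1/10\}$ respectively. They are therefore disjoint, and so are the tubes.

Consider a point near which $H_2=0$. Regard $H_1$ as a family $h_\lambda$ of functions on $X$, the real parameter $\lambda$ being a local lift of $y$. If $X$ is symplectic, define a vector field $\xi_\lambda$ by $i_{\xi_\lambda}\eta_X=dh_\lambda$. If $X$ is contact, then $h_\lambda$ is invariant under the Reeb flow, and we can define $\xi_\lambda$ by
$$
\eta_X(\xi_\lambda)=-h_\lambda,\qquad i_{\xi_\lambda}d\eta_X=dh_\lambda .
$$
In both cases $\xi_\lambda$ generates an isotopy $\psi_\lambda$ by automorphisms of $X$. The map $\Psi(w,w')=(\psi_{\lambda(w')}(w),w')$ is a local diffeomorphism of $X\times Y$, and
$$
\Psi^*\eta_X=\eta_X\oplus\bigl(-(H_1\circ\Psi)\,dy\bigr).
$$
Hence $\Psi^*\eta_1=\eta_X$ and $\Psi^*\eta_2=\eta_Y$. Points near which $H_1=0$ are treated symmetrically, so we have a pair.

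Near $W_1$ we have $\eta_1=\eta_{L_1}\oplus u(dx-dy)=\eta_{L_1}\oplus u\,ds$ and $\eta_2=\eta_Y$. Using $s$ as a coordinate in place of $x$ gives the first isomorphism. Near $W_2$ we have $\eta_1=\eta_X$ and $\eta_2=\eta_{L_2}\oplus v\,dt$, which gives the second one.
\end{proof}

\begin{example}\label{ex:torus}
The proof did not use conditions (a) and (b). For $X=Y=T^2$ it shows that
$$
du\wedge dx+dH_1\wedge dy,\qquad dv\wedge dy+dH_2\wedge dx
$$
is a symplectic pair on $T^4$. The tori $\{u=0,\ x=y\}$ and $\{v=0,\ y=x+1/2\}$ are disjoint leaves of $\FF_1$ and $\FF_2$. So already this pair does not split on the universal cover.
\end{example}

The next proposition provides the building block of our construction.

\begin{proposition}\label{p:block}
Let $P\times L_2\subset Y$ be admissible, and suppose that $L_2$ has a cap. There is a compact connected manifold $K$ with a pair, whose boundary is $(\partial D\times L_1)\times Y$ and whose boundary collar is isomorphic to an outer collar of $\partial W_1$, with the following properties.
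\begin{enumerate}
\item[(i)] In a boundary leaf $\{b\}\times Y$, the copies of $L_2$ in $P\times L_2$ are killed in $K$.
\item[(ii)] If $K\subset M$ and a boundary leaf $\{b\}\times Y$ is killed in $M$, then $K$ is killed in $M$.
\item[(iii)] The foliation $\FF_2$ has a leaf isomorphic to $X$ in $\Int K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By condition (a), we have $dy=0$ and $H_2=0$ near $X\times C$, so \eqref{eq:shear} is the product pair there. Twist along $C$ by the automorphism $\sigma_{P_0}$ of $X$. The locus misses $W_2$. It also misses $W_1$, because $W_1\cap(X\times C)=D\times L_1\times C$. The resulting manifold $E$ is a bundle over $Y$ with fibre $X$, and the leaves $\{b\}\times Y$ in $W_1$ are sections. Let $U$ be a cap for $L_2$, and put
$$
E_0=E\setminus\Int(W_1\cup W_2),\qquad K=E_0\cup_{\partial W_2}(X\times U).
$$
By Proposition \ref{p:shear} the pairs match along $\partial W_2$. Property (iii) is clear.

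The part of $E$ over $A\times L_2$ is $X\times A\times L_2$. In it, $W_1$ and $W_2$ are the products with $L_2$ of disjoint tubular neighbourhoods of two codimension two submanifolds of $X\times A$. The complement of these neighbourhoods is connected. So a copy of $L_2$ in $\partial W_1$ can be moved within $E_0$ to a copy in $\partial W_2$, which is killed by the cap. This proves (i).

Now assume the hypothesis of (ii). By condition (b), the part of $E_0$ over $\ell$ is the mapping torus of $\sigma_{P_0}$ on $X\setminus\Int(D\times L_1)$. The complement of $\Int(P_0\times L_1)$ in this fibre is connected. Hence the loop traced by a point of $\partial P_0\times L_1$ is homotopic to $\{b\}\times\ell$, and it is null-homotopic in $M$. By Lemma \ref{l:handle},
\begin{equation}\label{eq:P0}
P_0\times\{z_1\}\times\{o\}\ \text{ is killed in } M .
\end{equation}

Next we kill the meridians of the two tubes. We work in $P\times\{z_1\}\times P\times\{z_2\}$, which is not affected by the twisting, and we omit $z_1,z_2$ from the notation. The torus $c'\times c$ misses $W_2$ and meets $W_1$ in exactly one meridian disc. So the meridian of $W_1$ is a commutator of the two circle factors. The factor $c'\times\{o\}$ is killed by \eqref{eq:P0}, and therefore so is this meridian.

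Similarly the torus $c\times c'$ misses $W_1$ and meets $W_2$ in exactly one meridian disc. Its factor $c\times\{(1/4,1/4)\}$ is homotopic to $c\times\{o\}$ inside $c\times c\subset E_0$. So the meridian of $W_2$ is killed as well.

It follows that $\pi_1(E_0)\to\pi_1(M)$ factors through $\pi_1(E)$. The induced homomorphism is trivial on a section by hypothesis, and on a fibre by \eqref{eq:gen} and \eqref{eq:P0}. Thus $E_0$ is killed. Since $\pi_1(\partial U)\to\pi_1(U)$ is onto, $K$ is killed.
\end{proof}

\section{Pairs with prescribed fundamental group}\label{s:main}

\begin{theorem}\label{th:main}
Let $p\geq 2$, $q\geq 3$, and let $G$ be a finitely presented group. There are closed connected manifolds $M$, with $\pi_1(M)\cong G$ and with $b_2(M)$ arbitrarily large, carrying a pair of dimensions $(p,q)$ with the following property. Each characteristic foliation has a compact leaf whose fundamental group is infinite and has trivial image in $\pi_1(M)$. In particular the lifted foliations do not define a product structure on the universal cover of $M$.
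\end{theorem}

We begin with the part of the construction which does not depend on the parity of $q$. Describe $G$ as in Lemma \ref{l:group}, by curves which we number $e_2,\dots,e_n$, with $n\geq2$. Away from these curves, add $m\geq 0$ further handles to the surface and remove an open disc. Call the result $F$.

Below, $F$ will lie in the interior of a compact connected oriented surface $S$ with nonempty boundary. We give $S$ a $1$-form with positive differential for which each boundary circle has a collar isomorphic to that of $(D,u\,dx)$. To find it, extend the collar forms to any $1$-form $\beta_0$. By Stokes' theorem $\int_Sd\beta_0>0$. Choose an area form with the same integral, equal to $d\beta_0$ near $\partial S$, and correct $\beta_0$ by a compactly supported primitive of the difference.

We then have automorphisms $f_1,\dots,f_n$ of $S\times L_1$, supported in $\Int F\times L_1$: the map $f_1$ is the product of the $\sigma_T$ over the $m$ further handles, and $f_i=\tau_{e_i}$ for $i\geq2$.

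\begin{proposition}\label{p:assembly}
For every $q\geq3$ there is a closed connected Darboux manifold $Y$ of dimension $q$, independent of $m$, containing disjoint closed connected cooriented hypersurfaces $C_1,\dots,C_n$ with connected complement, for which the following holds. Let $B$ be obtained from $(F\times L_1)\times Y$ by twisting by $f_i$ along $C_i$ for each $i$. Then $B$ is contained, as a pair, in a closed connected manifold $M$ such that $M_0=M\setminus\Int B$ is simply connected and contains leaves isomorphic to $X$ and to $Y$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{The case $q$ even}\label{ss:even}
Let $\Sigma$ be the connected sum of $T^2$ with a surface of genus $n-1$, performed in a small disc at the centre of $\Delta$. Give it an area form extending that of $P$. On $\Delta$ the coordinate $y$ is real valued. Multiply it by a cutoff function which vanishes near the small disc and equals $1$ near $\partial\Delta$, and extend it by zero over the other summand. The segment $\{y=0,\ 1/4\leq v\leq 1/2\}$ leads from $(0,1/4)$ to that summand without leaving $\{y=0\}$. From there one can cross a nonseparating curve of the summand once and come back. Hence $P\times L_2\subset\Sigma\times L_2$ is admissible for every closed connected symplectic $L_2$.

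Put $Y=\Sigma\times\Sigma\times\CP^r$, where $r=q/2-2$. Let $C_1,\dots,C_n$ be the preimages of $n$ disjoint curves with connected complement in the first factor. Placing $P$ in either copy of $\Sigma$ gives two admissible embeddings with $L_2=\Sigma\times\CP^r$. Let $K_1$ and $K_2$ be the corresponding blocks, given by Lemma \ref{l:cap} and Proposition \ref{p:block}.

Let $S=F\cup S_0$, where $S_0$ is a pair of pants attached along $\partial F$. Twist $(S\times L_1)\times Y$ by $f_i$ along $C_i$ for each $i$, and glue $K_1$ and $K_2$ to the two boundary components. This gives a closed manifold $M$ with a pair, and
$$
M_0=K_1\cup(S_0\times L_1\times Y)\cup K_2 .
$$
By Proposition \ref{p:block}(i), each block kills one of the two factors $\Sigma$. So the leaves $\{b\}\times Y$, for $b\in S_0\times L_1$, are killed in $M_0$. By Proposition \ref{p:block}(ii), both blocks are killed. In particular $L_1$ and two boundary circles of $S_0$ are killed, and then so is $S_0\times L_1\times Y$. Thus $M_0$ is simply connected. It contains the required leaves by Proposition \ref{p:block}(iii).

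\subsection{The case $q$ odd}\label{ss:odd}
Let $L_2=S^1$ if $q=3$, and let $L_2=S^1\times S^{q-3}$ if $q\geq5$. Give it a contact form $\alpha$, and let $a\colon L_2\to S^1$ be the projection.

We use the following theorem \cite[Theorem 1.1]{BEM}: an almost contact structure which is a genuine contact structure near a closed set is homotopic, relative to that set, to a contact structure. On $Q=T^2\times L_2$, let $\tilde\beta$ be a $1$-form on $T^2$ equal to $\beta$ near $P$. The forms $\alpha+\tilde\beta$ and $d\alpha+dv\wedge dy$ define an almost contact structure, which is genuine near $P\times L_2$. So $Q$ has a contact form equal to $\alpha+\beta$ on $P\times L_2$.

Let $Q'$ be $Q$ minus a small open ball centred at a point $(0,1/2,z_2)$ with $a(z_2)\neq0$. Let $Y$ be the contact connected sum of $n$ copies of $Q$, formed in these balls. Thus $Y$ is the union of a sphere with $n$ holes and of copies $Q_1,\dots,Q_n$ of $Q'$. Indices are taken modulo $n$. Put $C_i=\{a=0\}\subset Q_i$.

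The embedding $P\times L_2\subset Q_i\subset Y$ is admissible. Indeed, cut off $y$ near the ball as in Subsection \ref{ss:even}, extend it by zero, and take $C=C_{i+1}$. Let $K_i$ be the corresponding block.

This time the blocks kill only one loop in each $Q_i$. We use these loops to kill handles of $S$, and the handles to kill the rest of $\pi_1(Y)$. Let $S_0$ be a planar surface with $2n+1$ boundary circles. Form $S$ by attaching $F$ and $n$ handles $T_1,\dots,T_n$ to $n+1$ of them. Let $c_i,c_i'\subset T_i$ be curves crossing once. On $(S\times L_1)\times Y$ perform, for each $i$, the following two twistings:
\begin{enumerate}
\item[(A)] along $C_i\subset Y$, by the automorphism $f_i\sigma_{T_i}$ of $S\times L_1$;
\item[(B)] along $c_i\times L_1\subset S\times L_1$, by the automorphism $\sigma_{P_0}$ of $Y$ supported in $P_0\times L_2\subset Q_{i+1}$.
\end{enumerate}
Their loci lie in $(F\cup T_i)\times L_1\times Q_i$ and in $T_i\times L_1\times Q_{i+1}$ respectively. Since $n\geq2$, all $2n$ loci are disjoint. Gluing $K_1,\dots,K_n$ to the $n$ boundary components gives a closed manifold $M$ with a pair. Its part over $F$ is $B$, and
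$$
M_0=(S_0\times L_1\times Y)\cup\bigcup_{i=1}^n\bigl(K_i\cup N_i\cup N_i'\bigr).
$$
Here $N_i$ is the twisted copy of $T_i\times L_1\times Q_i$. It is affected only by (A), and is a bundle over $Q_i$ with fibre $T_i\times L_1$. The piece $N_i'$ is the twisted copy of $T_i\times L_1\times(Y\setminus\Int Q_i)$. It is affected only by (B), and is a bundle over $T_i\times L_1$ with fibre $Y\setminus\Int Q_i$. In both bundles the boundary points of the fibre give sections.

We show in four steps that all these pieces are killed in $M_0$. The leaves $\{b\}\times Y$ with $b\in S_0\times L_1$ are all homotopic, and we denote any of them by $Y$.

\smallskip
\emph{Step 1.} By Proposition \ref{p:block}(i) for $K_i$, the circle factor of $L_2$ in $Q_i\subset Y$ is killed.

\smallskip
\emph{Step 2.} This circle crosses $C_i$ once, so the part of $N_i$ over it is the mapping torus of $\sigma_{T_i}$. By Step 1 and Lemma \ref{l:handle}, $T_i\times\{z_1\}$ is killed in a fibre of $N_i$. Since $Q_i\setminus C_i$ is connected, $T_i\times\{z_1\}\times\{w\}$ is killed for $w\in\partial Q_i$.

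\smallskip
\emph{Step 3.} The part of $N_i'$ over $c_i'\times\{z_1\}$ contains the mapping torus of $\sigma_{P_0}$ on $P_0\times L_2\subset Q_{i+1}$. The complement of $\Int(P_0\times L_2)$ in the fibre is connected. So the loop traced by a point of $\partial P_0\times L_2$ is homotopic to $c_i'\times\{z_1\}\times\{w\}$, which is killed by Step 2. By Lemma \ref{l:handle}, $P_0\times\{z_2\}\subset Q_{i+1}$ is killed in a fibre of $N_i'$. Since $T_i\setminus c_i$ is connected, its copy in the leaf $Y$ is killed too.

\smallskip
\emph{Step 4.} The group $\pi_1(Y)$ is the free product of the groups $\pi_1(Q_i)\cong\Z^3$. By Steps 1 and 3, $Y$ is killed. By Proposition \ref{p:block}(ii), every $K_i$ is killed. Hence so are $L_1$ and the $n$ circles of $\partial S$. The $n$ circles $\partial T_i$ are killed by Step 2. These $2n$ circles generate $\pi_1(S_0)$, so $S_0\times L_1\times Y$ is killed. Finally, each $N_i$ and each $N_i'$ has a killed fibre and a killed section.

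\smallskip
The intersection $N_i\cap N_i'$ is connected. The pieces $N_i\cup N_i'$ and $K_i$ are attached to $S_0\times L_1\times Y$ along connected hypersurfaces. Therefore $M_0$ is simply connected, and it contains the required leaves as before. This proves Proposition \ref{p:assembly}. \qed

\subsection{The topology of $M$}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $M=M_0\cup B$ as in Proposition \ref{p:assembly}. The manifold $B$ is a bundle over $Y$ with fibre $F\times L_1$, with trivial boundary $\partial B=\partial F\times L_1\times Y$. The hypersurfaces $C_i$ define an epimorphism from $\pi_1(Y)$ onto the free group $\Gamma$ of rank $n$. The monodromy factors through $\Gamma$ and sends its generators to the $f_i$.

Since $M_0$ is simply connected, $\pi_1(M)$ is the quotient of $\pi_1(B)=\pi_1(F\times L_1)\rtimes\pi_1(Y)$ by the normal closure of $\pi_1(\partial B)$. That is,
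$$
\pi_1(M)=\pi_1(F)\big/\big\langle\!\big\langle\, \partial F,\ \gamma^{-1}f_i(\gamma)\ :\ \gamma\in\pi_1(F),\ 1\leq i\leq n\,\big\rangle\!\big\rangle .
$$
By the computation in Lemma \ref{l:handle}, the relations with $i=1$ kill exactly the $m$ further handles. For $i\geq2$, the element $\gamma^{-1}f_i(\gamma)$ lies in the normal closure of $e_i$, and it is conjugate to $e_i^{\pm1}$ when $\gamma$ crosses $e_i$ once. Hence $\pi_1(M)\cong G$.

The leaves $X$ and $Y$ lie in $M_0$, so they are killed. Their fundamental groups map onto $\Z$. If the lifted foliations defined a product structure on the universal cover, their leaves would be simply connected, and every leaf in $M$ would be $\pi_1$-injective. So they do not.

Finally let $V=H_1(F\times L_1;\Q)$. The group $H_1(Y;V)$, with local coefficients, maps onto $H_1(\Gamma;V)$, which has dimension at least $(n-1)\dim V\geq2m$. Since $B\to Y$ has a section, this term survives in the Serre spectral sequence, and $b_2(B)\geq2m$. The Mayer--Vietoris sequence gives $b_2(M)\geq 2m-b_2(\partial B)$, and $\partial B$ does not depend on $m$.
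\end{proof}

\begin{corollary}\label{cor:low}
There are infinitely many homotopy types of closed simply connected manifolds, none of them that of a product of closed manifolds of positive dimensions, in each of the following classes: $6$-manifolds with a contact pair, $6$-manifolds with a symplectic pair, $5$-manifolds with a contact-symplectic pair.
\end{corollary}

\begin{proof}
Take $G$ trivial and $(p,q)=(3,3)$, $(2,4)$, $(2,3)$ respectively, and let $m\to\infty$, so that $b_2(M)\to\infty$. A closed simply connected product of dimension five has $b_2=1$. In dimension six it is either a product of two homotopy $3$-spheres, with $b_2=0$, or a product of $S^2$ and a simply connected $4$-manifold, with positive Euler characteristic.

For $(p,q)=(3,3)$ the Euler characteristic of $M$ vanishes, because the Reeb vector fields have no zeros. For $(p,q)=(2,4)$ it equals $\chi(M_0)+\chi(F)(2-2n)^2$. The first term is independent of $m$, so the sum is negative for large $m$.
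\end{proof}

\section{Metric contact pairs}\label{s:metric}

Let $(\alpha_1,\alpha_2)$ be a contact pair. Its Reeb vector fields $Z_1,Z_2$ are defined by $\alpha_i(Z_j)=\delta_{ij}$ and $i_{Z_j}d\alpha_i=0$. Choose compatible complex structures on the symplectic bundles $T\FF_2\cap\ker\alpha_1$ and $T\FF_1\cap\ker\alpha_2$. They determine a \emph{metric contact pair} $(\alpha_1,\alpha_2,\phi,g)$ with decomposable endomorphism field $\phi$, for which $\FF_1$ and $\FF_2$ are orthogonal \cite{BH2}. For every such metric the leaves of both foliations are minimal \cite{BH4}.

\begin{theorem}\label{th:metric}
For all $h,k\geq 1$ there is a closed simply connected metric contact pair manifold of type $(h,k)$ whose characteristic foliations are orthogonal and minimal, but do not define a product structure. If $h+k\geq 3$, both Reeb vector fields can be taken to be Killing.
\end{theorem}

\begin{proof}
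The first statement follows from Theorem \ref{th:main} with $G$ trivial. For the second one we may assume $k\geq2$. Take the simply connected manifold $M$ of Subsection \ref{ss:even}, with $p=2h+1$ and $q=2k$. On each piece of $M$, the Reeb field of $\eta_1$ along the leaves of $\FF_2$ is that of $L_1$ or that of $X$. So it generates a free circle action preserving the pair.

We claim that $[\eta_2]$ can be made rational. Choose $\eta_Y$ with rational class. Let $\widehat U\cong R\times\CP^r$ be the union of the cap $U$ and of $D\times L_2$ along their boundaries. The forms on the two parts define a real cohomology class on $\widehat U$. Its restriction to $R$ is the K\"ahler class minus $\varepsilon$ times the class dual to the fibre, where $\varepsilon$ is the total area of the normal discs removed in the symplectic sum. We take both the K\"ahler class and $\varepsilon$ rational.

Let $M'$ be constructed like $M$, but with the two tubes $W_2$ left in place. It fibres over $Y$, and by \eqref{eq:shear} the form $\eta_2$ on $M'$ is cohomologous to the pullback of $\eta_Y$. Attach a copy of $X\times\widehat U$ to $M'$ along each of the two tubes. The resulting space $\widehat M$ contains $M$. The form $\eta_2$ defines a class in $H^2(\widehat M;\R)$ which is rational on $M'$ and on both copies of $X\times\widehat U$.

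For each tube, $H^1(W_2)=H^1(X)\oplus H^1(L_2)$. The summands $H^1(X)$ are restrictions of classes on the copies of $X\times\widehat U$. Modulo these, the two summands $H^1(L_2)$ are restrictions of classes on $M'$, pulled back from the two factors $\Sigma$ of $Y$. By the Mayer--Vietoris sequence, restriction from $H^2(\widehat M;\R)$ to the three pieces is therefore injective. It is defined over $\Q$, and the claim follows.

The class $[\eta_2]$ is nonzero, since $\eta_1\wedge(d\eta_1)^h$ is closed and its product with $\eta_2^k$ is a volume form. Rescale $\eta_2$ so that its class is integral and primitive. The circle bundle over $M$ with this Euler class is simply connected. Let $\alpha_1$ be the pullback of $\eta_1$, and let $\alpha_2$ be a connection form with curvature $\eta_2$. As in \cite{BK}, $(\alpha_1,\alpha_2)$ is a contact pair of type $(h,k)$. The preimage of the leaf $Y$ is a compact leaf with infinite fundamental group, so the foliations do not define a product structure.

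Finally, on $M$ choose compatible complex structures on $T\FF_2\cap\ker\eta_1$ and on $T\FF_1$ which are invariant under the circle action. Their horizontal lifts are invariant under the flows of $Z_1$ and $Z_2$. So is the associated metric that they determine.
\end{proof}

\begin{remark}
In the dimensions not covered by Corollary \ref{cor:low} we assert that the pair does not split, but not that the underlying manifold is indecomposable. For symplectic pairs in dimension four the method stops at Example \ref{ex:torus}, because $L_2$ is then a point and has no loop to kill. We also make no claim that the metric contact pairs above are normal in the sense of \cite{BH5}. Whether the foliations of a closed simply connected normal metric contact pair must define a product structure is not decided by this construction.
\end{remark}

\end{document}
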